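\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\MUR}{MU_{\mathbb R}}
\newcommand{\BPR}{BP_{\mathbb R}}
\newcommand{\MUG}{MU^{(\!(G)\!)}}
\newcommand{\BPG}{BP^{(\!(G)\!)}}
\newcommand{\BPGm}{\BPG\langle m\rangle}
\newcommand{\HZ}{H\underline{\mathbb Z}}
\newcommand{\HF}{H\mathbb F_2}
\newcommand{\Zt}{\mathbb Z_{(2)}}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\Sph}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\hur}{hur}
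\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\colim}{colim}

\title{Multiplications and norm maps on the\\ Hill-Hopkins-Ravenel quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every cyclic $2$-group $G$ of order at least $4$ and every
$m\geq 1$, a suitable choice of generators makes the Hill-Hopkins-Ravenel
quotient $\BPGm$ an associative $\MUG$-algebra, and in fact an algebra over a
$G$-operad with norm maps of every arity. This answers a question of Beaudry,
Hill, Lawson, Shi and Zeng.

We then construct equivariant ring maps from these algebras to Lubin-Tate
theory of height $m|G|/2$. Their fixed points are thus connective, finitely
presented $A_\infty$-rings mapping to the higher real $K$-theories.
\end{abstract}

\tableofcontents

\section{Introduction}

An operad with an action of a finite group $G$ has a space of \emph{norm maps}
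for each subgroup $H$ and each finite $H$-set. Bonventre and Pereira
\cite{BP20} built dendroidal models for the homotopy theory that remembers
these spaces, motivated by the role of norms in the work of Hill, Hopkins and
Ravenel on the Kervaire invariant \cite{HHR16}. The $N_\infty$-operads of
\cite{BH15}, whose spaces of norm maps are empty or contractible, are enough to
describe the spectrum $\MUG=N_{C_2}^G\MUR$ at the center of that work. One does
not expect them to describe its quotients, since already $BP$ is not an
$E_\infty$-ring \cite{Law18}. The purpose of this paper is to exhibit an operad
of the more general kind that does act on these quotients.

Let $G$ be a cyclic $2$-group of order at least $4$. The quotients in question
are the $G$-spectra
\[
\BPGm=\BPG/(G\cdot t_{m+1},G\cdot t_{m+2},\dots),
\qquad
\pi^e_*\BPGm=\Zt[G\cdot t_1,\dots,G\cdot t_m].
\]
By \cite{HS20,BHSZ21} they are connective models for Lubin-Tate theory $E_h$ of
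height $h=m|G|/2$ with its $G$-action, so their fixed points are to the higher
real $K$-theories $E_h^{hG}$ what $ko$ is to $KO$. However, they are constructed
only as modules. The state of knowledge about their multiplicative structure is
as follows:
(i) Beaudry, Hill, Lawson, Shi and Zeng \cite[Thm.~5.16]{BHLSZ22} showed that,
among the quotients of $\BPG$ by orbits of generators, only the forms of $\BPGm$
can be rings, and recorded that even an associative product was unknown for
$G=C_4$ and $m>1$;
(ii) Quinn and Zhu \cite{QZ25,QZ26a} showed that the untruncated spectrum $\BPG$
is an algebra over the coinduced little disks operad $\Coind_{C_2}^GE_{2\rho}$;
(iii) the same authors \cite{QZ26b} showed that $\BPGm$ is an algebra over
$\Coind_{C_2}^GE_{\sigma}$.
Here $\sigma$ and $\rho=1+\sigma$ are the sign and regular representations of
$C_2$. The operad in (iii) has no equivariant binary operation, so it gives no
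product on the $G$-spectrum or on its fixed points.

Our main result, Theorem \ref{MAIN THM}, says that for all $G$ and $m$ the
generators can be chosen so that $\BPGm$ is an algebra in $\MUG$-modules over
\[
\OO=\Coind_{C_2}^GE_{\rho+\sigma}.
\]
This operad receives a map from $E_1$ and has norm maps for all finite $H$-sets.
In particular, $\BPGm$ is an associative ring. Theorem \ref{LT THM} then provides
a map of associative $G$-rings $\BPGm\to E_h$, and Theorem \ref{FP THM} shows
that the fixed point ring is finitely presented of type $h$. Table \ref{TABLE}
compares these results with the non-equivariant ones.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & spectra & $G$-spectra\\ \hline
bordism & $MU$ & $\MUG$\\
 & $E_\infty$ & commutative \cite{HHR16}\\ \hline
typical summand & $BP$ & $\BPG$\\
 & $E_4$ \cite{BM13} & $\Coind E_{2\rho}$ \cite{QZ26a}\\ \hline
truncation, & $BP\langle m\rangle$ & $\BPGm$\\
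arbitrary generators & $E_1$ \cite{Ang08} & $\Coind E_{\sigma}$ \cite{QZ26b}\\ \hline
truncation, & $BP\langle m\rangle$ & $\BPGm$\\
suitable generators & $E_3$ \cite{HW22} & $\Coind E_{\rho+\sigma}$, \S\ref{MAIN SEC}\\ \hline
\end{tabular}
\caption{Operads acting on bordism spectra and their quotients.}
\label{TABLE}
\end{table}

As in the theorem of Hahn and Wilson \cite{HW22}, and already in \cite{Str99},
the generators must be chosen with care, and the choice includes that of the
$\MUR$-module structure on $\BPR$. We make no claim about other choices, nor
about commutativity of the fixed points. Two features of the problem are
specific to our groups. Firstly, each $t_i$ compares two different factors of
$\MUG$, so one cannot simply apply $N_{C_2}^G$ to a quotient of $\MUR$.
Secondly, the classes $v_i$ become complicated polynomials in the $t_j$, and
these polynomials change when the $t_j$ are altered by decomposables. A ring
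with the right homotopy groups thus has no evident reason to have height $h$. We
deal with this by producing generators that satisfy a congruence with the usual
ones (Definition \ref{FORM DEF}), which forces all the ideals $(2,v_1,\dots,v_j)$
to be the usual ones.

The method is to kill classes by forming a Thom spectrum over a Real Wilson
space. Such a Thom spectrum kills a class together with its iterated Dyer-Lashof
operations, and a calculation of Steinberger shows that the string starting at
$t_{m+1}$ is $t_{m+1},t_{m+2},\dots$. A Wilson space has many other strings,
however, and killing these would destroy the ring. The key step is to first
adjoin the homology of a second Wilson space, chosen so that the new variables
absorb the unwanted strings exactly.

Several ingredients come from earlier work. Quotients were realized as Thom
spectra in \cite{BSS20}; see also \cite{BD26,Cra26}. The role of Steinberger's
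calculation is modeled on \cite{HW22}, and the use of Wilson spaces as even
substitutes for free algebras on \cite{HRW22}. The obstruction theory for maps to
units follows \cite{CM15,QZ25}, and relative norms are used to pass from $C_2$ to
$G$ in \cite{QZ26b}. The essential equivariant input is the theorem of Hill and
Hopkins on Real Wilson spaces \cite{HH18}.

\vskip 10pt

The paper is arranged in four further sections.

\S\ref{PREL SEC} collects what we need about operads, slices and $\MUG$. It
includes Lemma \ref{RECOG LEM}, which uses norm maps to recognize an algebra as a
quotient.

\S\ref{WILSON SEC} studies Wilson spaces. Its goal is Proposition \ref{REAL PROP},
which says that a $2\rho$-fold loop map from a Real Wilson space to a space of
units can be prescribed freely at the start of each string.

\S\ref{MULT SEC} carries out the cancellation of strings and proves Theorem
\ref{MAIN THM}.

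Finally, \S\ref{EO SEC} computes the height of the resulting rings and relates
them to Lubin-Tate theory.

\section{Preliminaries}\label{PREL SEC}

We work in the $\infty$-categories of genuine equivariant spaces and spectra.
Spectra are localized at $2$, and $H_*$ denotes mod $2$ homology unless other
coefficients are shown.

\begin{notation}
$G$ is a cyclic $2$-group with generator $\gamma$, and $q=|G|/2$. We allow $q=1$
in \S\ref{OPER SEC} and \S\ref{PURE SEC}, and assume $q\geq2$ afterwards. We write
$X^e$ for the underlying object of $X$, $\res$ for restriction to $C_2$, and
$N=N_{C_2}^G$. A \emph{commutative ring} is one with all norms. For a ring $A$ and
a space $W$ we write $A[W]=A\otimes\Sigma^\infty_+W$. A \emph{family} of elements of
a graded group always consists of homogeneous elements of positive even degree,
finitely many in each degree.
\end{notation}

\subsection{Operads, norms and Thom spectra}\label{OPER SEC}

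We regard topological $G$-operads as $G$-$\infty$-operads in the sense of
\cite{NS22} by means of the nerve of \cite{Bon19}. The little disks operad of a
representation $V$ is denoted $E_V$.

\begin{definition}
For a representation $V$ of $C_2$, let $\Coind E_V$ be the $G$-operad with $n$-th
space $\Map^{C_2}(G,E_V(n))$. We set $\OO=\Coind E_{\rho+\sigma}$.
\end{definition}

\begin{remark}\label{NORMS REM}
Let $S$ be a finite $H$-set. The space of $S$-norm maps of a $G$-operad is the
space of operations of arity $|S|$ fixed by the graph of $H\to\Sigma_{|S|}$
\cite[\S3.3]{BP20}. For $\Coind E_V$ it is equivalent to
\[
\prod_{G/HC_2}\mathrm{Emb}^{H\cap C_2}(S,V).
\]
If $V=\sigma$ this is empty when $C_2\leq H$ and $S$ has two $C_2$-fixed points. If
$V=\rho+\sigma$ it is never empty. Moreover, $E_1\to E_{\rho+\sigma}$ is adjoint to a
map $E_1\to\OO$.
\end{remark}

We will use the following facts, for which we refer to \cite{NS22,Ste25,QZ25}.
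\begin{itemize}
\item[(Op1)] The modules over a commutative $G$-ring $A$ form a $G$-symmetric
monoidal $\infty$-category, whose norm from $C_2$ is the symmetric monoidal functor
$N^AM=A\otimes_{N\res A}NM$. Algebras over a $G$-operad are preserved by tensor
products, and by extension and restriction of scalars along maps of commutative
rings.

\item[(Op2)] If $M$ is an $E_V$-algebra in $\res A$-modules, then $N^AM$ is a
$\Coind E_V$-algebra in $A$-modules (see also \cite{QZ26b}).

\item[(Op3)] A connective commutative $C_2$-ring $A$ has a $1$-connective
$C_2$-spectrum of units $sl_1A$, whose zeroth space is the component of $1$ in
$\Omega^\infty A$. Let $X$ be a connective $C_2$-spectrum, and write
$W=\Omega^\infty X$ and $B^VW=\Omega^\infty\Sigma^VX$. A pointed map
\[
u\colon B^{2\rho}W\to\Omega^\infty\Sigma^{2\rho}sl_1A
\]
gives, by looping $2\rho$ times, a map of $E_{2\rho}$-rings $\Sph[W]\to A$. The
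Thom spectrum of $\Omega^{\rho+\sigma}u\colon B^1W\to\mathrm{Pic}(A)$ is an
$E_{\rho+\sigma}$-algebra in $A$-modules.
\end{itemize}
Since $B^1W$ is the bar construction on $W$ and the Thom spectrum functor preserves
colimits, the underlying module of the algebra in (Op3) is $A\otimes_{\Sph[W]}\Sph$.

\subsection{Pure spectra and their quotients}\label{PURE SEC}

We use the regular slice filtration $P_\bullet X$. Thus $X\geq d$ if and only if
each $\Phi^HX$ is $(d/|H|)$-connective \cite{HY18}, and this filtration is
compatible with tensor products.

\begin{definition}
A \emph{cell of dimension $d$} is a spectrum $G_+\wedge_HS^{j\rho_H}$ with $H\neq e$,
$j\geq0$ and $j|H|=d$, where $\rho_H$ is the regular representation. A connective
$G$-spectrum is \emph{pure} if, for each $d$, its $d$-th slice is the tensor product
of $\HZ$ with a sum of cells of dimension $d$.
\end{definition}

The spectrum $\MUG$ is pure by the slice theorem \cite[Thm.~6.1]{HHR16}. Sums of
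cells are closed under tensor products, and the norm of a sum of spheres
$S^{k\rho}$ is a sum of cells \cite[\S2.4, \S4.1]{HHR16}. The tensor product of a
pure spectrum with a sum of cells is again pure. The next result is from
\cite[\S4.6]{HHR16}.

\begin{lemma}\label{PUREEQ LEM}
A map of pure $G$-spectra which is an underlying equivalence is an equivalence.
\end{lemma}

\begin{proof}
It is enough to treat $d$-slices, and by induction the map is an equivalence on
proper subgroups. If $|G|$ does not divide $d$, all cells are induced and we are
done. Otherwise, desuspending by a multiple of $\rho_G$ reduces us to $d=0$. Both
sides are then Eilenberg-MacLane spectra of fixed point Mackey functors, which
are determined by their underlying $G$-modules.
\end{proof}

A $C_2$-spectrum $X$ is \emph{strongly even} \cite[\S3]{HM17} if, for all $k$, the
groups $\pi^{C_2}_{k\rho-1}X$ and $\pi_{2k-1}X^e$ vanish and restriction
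$\pi^{C_2}_{k\rho}X\to\pi_{2k}X^e$ is bijective. Such spectra are closed under sums
and extensions, and include the $\Sigma^{k\rho}\HZ$. By connectivity they therefore
include the restriction of any pure spectrum. An underlying equivalence of
strongly even spectra is an equivalence \cite[Lemma~3.4]{HM17}. We identify
$\pi^{C_2}_{k\rho}X$ with $\pi_{2k}X^e$ whenever $X$ is strongly even. Note that $C_2$
then acts on this group by $(-1)^k$.

\begin{notation}
Let $A$ be a commutative $G$-ring with $\res A$ strongly even, and let $y=(y_j)$ be
a family with $y_j\in\pi_{2k_j}A^e$. We write $\res A/(y)$ for the tensor product
over $\res A$ of the cofibers of the maps
$y_j\colon\Sigma^{k_j\rho}\res A\to\res A$, and set
\[
A/(G\cdot y)=N^A\bigl(\res A/(y)\bigr).
\]
This is the quotient of \cite[\S2.4]{HHR16}. Indeed, let $T_y$ be the norm of the
tensor product of the free associative algebras on the $S^{k_j\rho}$. Since $N$
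preserves relative tensor products, $A/(G\cdot y)\simeq A\otimes_{T_y}\Sph$.

We call $y$ a family of \emph{$G$-generators} if $\pi_*A^e$ is the polynomial
$\Zt$-algebra on the elements $\gamma^ay_j$, $0\leq a<q$.
\end{notation}

\begin{lemma}\label{QUOT LEM}
Let $A$ be a pure commutative $G$-ring, and let $y\amalg y'$ be a family of
$G$-generators. Then $A/(G\cdot y)$ is pure, with underlying homotopy
$\pi_*A^e/(G\cdot y)$.
\end{lemma}

\begin{proof}
The second claim holds because the $\gamma^ay_j$ form a regular sequence.

The ring $T_y$ is graded by dimension, and its $d$-th piece is a sum of cells of
dimension $d$. We filter it by the sums of the pieces of dimension at least $d$.
Filtered objects $X_\bullet$ with $X_d\geq d$ for all $d$ are closed under colimits
and tensor products, and $P_\bullet$ is right adjoint to the colimit functor on
such objects. Hence $T_y\to A$ lifts to a map of filtered rings $T_y\to P_\bullet A$,
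and likewise for $y'$. As the zero slice of $A$ is $\HZ$, multiplication defines a
map of graded right $T_y$-modules
\[
\HZ\otimes T_{y'}\otimes T_y\to\mathrm{gr}\,P_\bullet A.
\]
It is an underlying equivalence by hypothesis, and so an equivalence by Lemma
\ref{PUREEQ LEM}. Therefore $P_\bullet A\otimes_{T_y}\Sph$ is a filtration of
$A/(G\cdot y)$ whose $d$-th term is $\geq d$ and whose associated graded is
$\HZ\otimes T_{y'}$. The $d$-th piece of the latter is a $d$-slice of the required
kind, so this is the slice filtration.
\end{proof}

\begin{lemma}\label{RECOG LEM}
With $A$ and $y$ as in Lemma \ref{QUOT LEM}, let $M$ be a pure $\OO$-algebra in
$A$-modules whose unit induces an isomorphism $\pi_*A^e/(G\cdot y)\to\pi_*M^e$. Then
the unit extends to an equivalence of $A$-modules $A/(G\cdot y)\to M$.
\end{lemma}

\begin{proof}
Since $\res M$ is strongly even, $y_j$ vanishes in $\pi^{C_2}_{k_j\rho}M$, so the unit
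extends over the cofiber of $y_j$. Multiplying these extensions gives a unital map
$\res A/(y)\to\res M$. By Remark \ref{NORMS REM} there is a norm map
$N^A\res M\to M$, and it preserves units because $\OO(0)$ is a point. The composite
\[
A/(G\cdot y)\to N^A\res M\to M
\]
is thus an underlying equivalence. Now apply Lemmas \ref{QUOT LEM} and
\ref{PUREEQ LEM}.
\end{proof}

\subsection{Forms of $\BPGm$}

From now on $q\geq2$ and $R=\MUG$, so that $R^e=MU^{\otimes q}$. We regard $\res R$ as
an $\MUR$-algebra through the unit $\eta\colon\MUR\to\res R$ of the norm adjunction,
and often omit $\eta$ from the notation. We let $v_i\in\pi_{2(2^i-1)}MU$ be the
coefficient of $s^{2^i}$ in the $2$-series $[2](s)$.

Let $J\subset\pi_*R^e$ be the $G$-invariant ideal generated by $2$ and $\pi_{>0}MU$,
and write $\bar R=\pi_*R^e/J$. The ring $\pi_*R^e$ carries the universal formal group
with $q$ strictly related coordinates, namely the translates of the coordinate $s$
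given by $\eta$. Passing to $\bar R$ makes all $q$ formal group laws additive and of
characteristic $2$. Over $\bar R$ we can thus write
\[
s=\psi(\gamma^{-1}s),\qquad \psi(z)=z+\sum_{i\geq1}\bar t_iz^{2^i}.
\]
Set $\psi_a=\gamma^a\psi$. Since $\gamma^qs=s$ over $\bar R$, the ring $\bar R$ is
generated over $\Ft$ by the $\gamma^a\bar t_i$, $0\leq a<q$, subject only to
\begin{equation}\label{REL EQ}
\psi_{q-1}\circ\dots\circ\psi_1\circ\psi_0(z)=z.
\end{equation}
Equivalently, it is polynomial on the $\gamma^a\bar t_i$ with $0\leq a<q-1$.

\begin{remark}\label{STEEN REM}
The map of $E_\infty$-rings $\chi\colon MU^{\otimes q}\to\HF^{\otimes q}$ identifies
$\bar R$ with the subring of squares in $\pi_*\HF^{\otimes q}$. We regard the target
as an $\HF$-algebra through the factor corresponding to $\eta$. That factor and its
translate by $\gamma^{-1}$ span a copy of the dual Steenrod algebra, in which
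$\gamma^{-1}s=\sum\xi_i^2s^{2^i}$. Hence $\bar t_i=\zeta_i^2$, where $\zeta_i$ is the
conjugate of Milnor's generator $\xi_i$.
\end{remark}

\begin{definition}\label{FORM DEF}
A \emph{standard system} consists of polynomial generators $x_k\in\pi_{2k}MU$ for
all $k\geq1$ not of the form $2^i-1$, together with lifts $t_i\in\pi_*R^e$ of the
$\bar t_i$ for $i\geq1$. The associated \emph{form of $\BPGm$} is the $R$-module
\[
R/(G\cdot x_k,\;G\cdot t_i\;:\;k\neq2^j-1,\ i>m).
\]
\end{definition}

\begin{remark}
The composite $\BPR\to\MUR\to\MUR/(x_k)$ is an underlying equivalence of strongly
even spectra, so $R/(G\cdot x_k)=N(\MUR/(x_k))\simeq\BPG$. A form is hence a quotient
$\BPG/(G\cdot t_{m+1},\dots)$. The generators of \cite{BHSZ21} are the coefficients of
the strict isomorphism between two consecutive $2$-typical formal group laws, so
they reduce to the $\bar t_i$, up to the indexing of the factors.
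\end{remark}

\begin{notation}
Let $\Lambda=\Ft[G/C_2]=\Ft[\gamma]/(\gamma-1)^q$, a local ring whose ideals are the
powers of its radical. For a connected graded algebra $\Gamma$ over $\Zt$ or $\Ft$,
we write $Q\Gamma$ for the indecomposables of $\Gamma/2$. The Hurewicz map is denoted
$\hur$.
\end{notation}

\begin{lemma}\label{INDEC LEM}
The $\Lambda$-modules $Q\pi_{2k}R^e$ and $QH_{2k}R^e$ are free of rank one. Further:
\begin{itemize}
\item[(i)] if $k$ is not of the form $2^i-1$, then $\hur$ is an isomorphism between
them and $x_k$ is a generator;
\item[(ii)] if $k=2^i-1$, then the image of $\hur$ is the radical, its kernel lies in
the radical, and any lift of $\bar t_i$ generates $Q\pi_{2k}R^e$.
\end{itemize}
In particular, a standard system is a family of $G$-generators.
\end{lemma}

\begin{proof}
Freeness is proved in \cite[\S5.4]{HHR16} for homotopy, and follows from the
K\"unneth formula for homology. By Milnor's theorem, $\hur(x_k)$ is indecomposable in
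$H_*MU$ while $\hur(v_i)=0$. This gives (i).

The ring $\pi_*R^e$ is polynomial over $\pi_*MU$ on $q-1$ generators in each positive
even degree. These remain polynomial generators in $\pi_*(\HF\otimes_{MU}R^e)$, which
is a quotient of $H_*R^e$. So for $k=2^i-1$ the map $\hur$ has rank $q-1>0$, which
gives the first two claims in (ii). For the last, $(Q\bar R)_{2k}$ is a non-zero
quotient of $Q\pi_{2k}R^e$ generated by $\bar t_i$, so no lift of $\bar t_i$ lies in the
radical.
\end{proof}

\section{Real Wilson spaces}\label{WILSON SEC}

The aim of this section is to show that Real Wilson spaces behave like free
$E_{2\rho}$-algebras when mapped into strongly even rings.

\begin{definition}
A \emph{Real Wilson space} is an infinite loop $C_2$-space
$W=\Omega^\infty\bigoplus_j\Sigma^{k_j\rho}\MUR$, where $k_j\geq1$ and each value occurs
finitely often. Here $\MUR$ is not localized.
\end{definition}

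If $W$ is a Real Wilson space then so is $B^\rho W$. We need the following two
theorems. They are proved for a single summand, and the general case follows from
the K\"unneth formula.
\begin{itemize}
\item[(W1)] (Wilson \cite{Wil73}.) The ring $H_*(W^e;\mathbb Z)$ is of finite type and
polynomial on generators of positive even degree.
\item[(W2)] (Hill-Hopkins \cite[Thm.~2]{HH18}.) The spectrum $\HZ\otimes\Sigma^\infty W$
is a sum of spectra $\Sigma^{k\rho}\HZ$.
\end{itemize}

\begin{lemma}\label{FREE LEM}
The $\MUR$-module $\MUR[W]$ is a sum of modules $\Sigma^{k\rho}\MUR$ with $k\geq0$. The
ring $\pi_*MU[W^e]$ is polynomial over $\pi_*MU$ on any lifts of polynomial generators
of $H_*W^e$.
\end{lemma}

\begin{proof}
The second claim follows from (W1) and the collapse of the Atiyah-Hirzebruch
spectral sequence. Tensoring the slice tower of $\MUR$ with $\Sigma^\infty_+W$ and using
(W2) shows that $\MUR[W]$ is strongly even. A basis of its underlying homotopy thus
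defines a map from a sum of modules $\Sigma^{k\rho}\MUR$, and this is an underlying
equivalence of strongly even spectra.
\end{proof}

\subsection{Dyer-Lashof strings}

For an $E_\infty$-$\HF$-algebra $C$ and $x\in\pi_dC$, we write
\[
\theta(x)=Q^{d+2}x\in\pi_{2d+2}C.
\]
This Dyer-Lashof operation is additive and is preserved by all maps of
$E_4$-$\HF$-algebras \cite[Ch.~III]{BMMS86}. By the Cartan formula it induces an
operation on indecomposables. We need two calculations:
\begin{equation}\label{THETA EQ}
\theta\colon QH_{2k}R^e\xrightarrow{\ \cong\ }QH_{4k+2}R^e,
\qquad\qquad
\theta(\bar t_i)=\bar t_{i+1}\ \text{ in }\pi_*\HF^{\otimes q}.
\end{equation}
The first is Kochman's formula $Q^{2k+2}b_k\equiv b_{2k+1}$ in $QH_*BU$ \cite{Koc73},
transported along the Thom isomorphism. This isomorphism is $\Lambda$-linear, since
$G$ acts on $R^e$ by $E_\infty$-maps. The second follows from Remark \ref{STEEN REM},
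the Cartan formula, and Steinberger's formula $Q^{2^i}\zeta_i=\zeta_{i+1}$
\cite[Thm.~III.2.2]{BMMS86}.

\begin{notation}\label{HEAD NOT}
Given a Real Wilson space $W$, choose homogeneous classes $\bar w_\alpha\in H_*W^e$
lifting a basis of the cokernel of $\theta$ on $QH_*W^e$. Choose also lifts
$w_{\alpha,i}\in\widetilde{MU}_*W^e$ of the classes $\theta^i\bar w_\alpha$, $i\geq0$. We
call the $w_\alpha=w_{\alpha,0}$ the \emph{heads} of $W$. Homology suspension is denoted
$\Sigma_*$.
\end{notation}

\begin{lemma}\label{STRING LEM}
The classes $\theta^i\bar w_\alpha$ are polynomial generators of $H_*W^e$, and the
classes $\Sigma_*^4\bar w_\alpha$ are linearly independent in $H_*B^4W^e$.
\end{lemma}

\begin{proof}
We first check that double suspension is an isomorphism onto the primitives,
\begin{equation}\label{SUSP EQ}
\Sigma_*^2\colon QH_*W^e\xrightarrow{\ \cong\ }\mathrm{Prim}\,H_{*+2}B^2W^e.
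\end{equation}
By (W1), the bar spectral sequence for $H_*BW^e$ starts with the exterior Hopf algebra
on $\Sigma_*QH_*W^e$. It collapses because it is generated in filtration one. All
primitives of $H_*BW^e$ therefore have odd degree, so their squares, being primitive,
vanish. Thus $H_*BW^e$ is itself exterior. The bar spectral sequence for $H_*B^2W^e$
then starts with the divided power Hopf algebra on $\Sigma_*^2QH_*W^e$, and collapses
because it is even. Its primitives lie in filtration one, and \eqref{SUSP EQ} follows.

Since Dyer-Lashof operations commute with suspension,
$\Sigma_*^2\theta(x)=(\Sigma_*^2x)^2$. The ring $H_*B^2W^e$ is polynomial, so $\theta$ is
injective on $QH_*W^e$. As $\theta$ raises degrees, the first claim follows.

A decomposable primitive in $H_*B^2W^e$ is a square \cite[Prop.~4.21]{MM65}, and its
square root is primitive because squaring is injective. Hence the kernel of
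$\Sigma_*^2\colon QH_*W^e\to QH_*B^2W^e$ is the image of $\theta$. The second claim now
follows from \eqref{SUSP EQ} for $B^\rho W$.
\end{proof}

\subsection{Loop maps to units}

\begin{definition}
A commutative $\MUR$-algebra $A$ is \emph{admissible} if it is connective, strongly
even, and $\pi_0A^e=\Zt$.
\end{definition}

Both $\MUR$ and $\res R$ are admissible. By Lemma \ref{FREE LEM}, if $A$ is admissible
then so is $A[W]$. For $u$ as in (Op3), we write $f_u\colon\MUR[W]\to A$ for the
$\MUR$-linear extension of $\Sph[W]\to A$. It is a map of $E_{2\rho}$-algebras.

\begin{proposition}\label{REAL PROP}
Let $A$ be admissible and let $W$ be a Real Wilson space. Given elements
$a_\alpha\in\pi_*A^e$ with $|a_\alpha|=|w_\alpha|$, there is a pointed map
$u\colon B^{2\rho}W\to\Omega^\infty\Sigma^{2\rho}sl_1A$ with $f_u(w_\alpha)=a_\alpha$ for all
$\alpha$.
\end{proposition}

\begin{proof}
We start by reducing to a non-equivariant problem. The fiber $\tau_{\geq1}A$ of
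$A\to\HZ$ is strongly even, and has the same pointed zeroth space as $sl_1A$. For
$k\geq1$ the groups $\pi_{k\rho}$ and $\pi_{k\rho-1}$ depend only on that space, and for
$k\leq0$ they vanish on any $1$-connective spectrum. So $sl_1A$ is strongly even. By
\cite[\S1.1]{QZ25}, if $Y$ is strongly even, $X$ is slice bounded below, and
$\HZ\otimes X$ is a finite type sum of spectra $\Sigma^{k\rho}\HZ$, then the mapping
spectrum from $X$ to $Y$ is strongly even. Applying this with (W2), restriction gives
a bijection of reduced cohomology groups
\[
(sl_1A)^{2\rho}(B^{2\rho}W)\cong(sl_1A^e)^4(B^4W^e).
\]
It is thus enough to find a class $u$ on the right. We drop the superscripts $e$.

The class $\Omega^4u$ is a unit in $A^0(W)$, and $f_u(w)$ is its Kronecker pairing with
$w\in MU_*W$. Let $k\geq1$, and let $c\colon H_{2k+4}(B^4W;\Zt)\to\pi_{2k}A$ be a
homomorphism. By (W1) and the evenness of $A$, it is the leading term of a class
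$u'\in(\tau_{\geq2k}sl_1A)^4(B^4W)$. Then $\Omega^4u'=1+\nu$, where $\nu$ lifts to
$(\tau_{\geq2k}A)^0(W)$ and has leading term $c\Sigma_*^4$. The same is true of
\[
\Omega^4(u+u')-\Omega^4u=(\Omega^4u)\cdot\nu .
\]
Consequently $f_{u+u'}(w)-f_u(w)$ vanishes if $|w|<2k$. If $|w|=2k$ it equals
$c(\Sigma_*^4w)$, where $w$ also denotes the image of $w$ in $H_{2k}(W;\Zt)$.

By Lemma \ref{STRING LEM}, the classes $\Sigma_*^4w_\alpha$ with $|w_\alpha|=2k$ are part of
a basis of the free module $H_{2k+4}(B^4W;\Zt)$. We can therefore correct the values on
the heads of degree $2k$ without changing those of lower degree. Starting from $u=0$,
do this for $k=1,2,\dots$. The corrections can be summed, since
$\bigoplus_k\tau_{\geq2k}sl_1A\simeq\prod_k\tau_{\geq2k}sl_1A$, and their sum is the
required class.
\end{proof}

\section{Multiplicative quotients}\label{MULT SEC}

We now build the algebras. In \S\ref{CANCEL SEC} we show that any collection of strings
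can be killed multiplicatively, provided that auxiliary variables are first adjoined
and then killed along with them. In \S\ref{MAIN SEC} we take a relative norm and
eliminate the auxiliary variables.

\subsection{Cancellation of strings}\label{CANCEL SEC}

\begin{proposition}\label{CANCEL PROP}
Let $B$ be admissible and let $(b_\alpha)$ be a family in $\pi_*B^e$. Then there are a
Real Wilson space $W'$ and a family $y$ in $\pi_*B[W']^e$, consisting of elements
$y_{\alpha,i}$ for $i\geq0$ and further elements $y'_j$, with the following properties.
\begin{itemize}
\item[(i)] $B[W']/(y)$ is an $E_{\rho+\sigma}$-algebra in $B[W']$-modules, with unit the
quotient map.
\item[(ii)] In $QH_*B[W']^e=QH_*B^e\oplus QH_*W'^e$ we have
$\hur(y_{\alpha,i})=\theta^i\hur(b_\alpha)$, and the $\hur(y'_j)$ form a basis of the second
summand.
\item[(iii)] Let $C$ be an $E_\infty$-$\HF$-algebra, $\chi\colon B^e\to C$ a map of
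$E_\infty$-$MU$-algebras, and $\epsilon\colon B[W']\to B$ the augmentation. Then
$\chi\epsilon(y_{\alpha,i})=\theta^i\chi(b_\alpha)$ and $\chi\epsilon(y'_j)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $e_k(z)\in\mathbb Z[[z]]$ be the generating function for the degrees of the heads of
$W_k=\Omega^\infty\Sigma^{k\rho}\MUR$. By the Hurewicz theorem, $e_k(z)=z^{2k}+\cdots$, where
the omitted terms have higher degree. Hence there are unique integers $n_k$ such that
\[
\sum_\alpha z^{|b_\alpha|}=\sum_{k\geq1}n_ke_k(z).
\]
Set
\[
W=\prod_{n_k>0}W_k^{n_k},\qquad W'=\prod_{n_k<0}W_k^{-n_k},\qquad A=B[W'].
\]
The heads of a product are obtained by combining those of the factors. There is thus a
degree preserving bijection from the heads of $W$ to the disjoint union of the
$b_\alpha$ and the heads of $W'$. All of the latter are elements of $\pi_*A^e$, so
Proposition \ref{REAL PROP} gives a map $f=f_u\colon\MUR[W]\to A$ realizing this bijection.

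Let $w$ be the family of all the classes chosen for $W$ in Notation \ref{HEAD NOT}, and
put $y=f(w)$. The $y_{\alpha,i}$ are the images of the string whose head maps to
$b_\alpha$, and the $y'_j$ are the images of the remaining strings.

For (i), Lemmas \ref{FREE LEM} and \ref{STRING LEM} show that $\MUR[W]$ is pure, with
underlying homotopy $(\pi_*MU)[w]$. Its augmentation kills $w$, and so extends to a map of
$\MUR[W]$-modules $\MUR[W]/(w)\to\MUR$. This is an equivalence by Lemmas \ref{QUOT LEM} and
\ref{PUREEQ LEM} for the group $C_2$. Since $2\rho$ contains a trivial plane, $f$ is a map
of $E_2$-algebras in $C_2$-spectra, so extension of scalars along $f$ is monoidal
\cite[\S4.8.5]{Lur17}. Therefore
\[
A\otimes_{\Sph[W]}\Sph\simeq A\otimes_{\MUR[W]}\MUR[W]/(w)\simeq A/(y),
\]
and (i) follows from (Op3).

For (ii), consider $x\in\widetilde{MU}_*W^e$ with reduction $\bar x\in H_*W^e$. The
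Hurewicz image of $x$ in $H_*MU\otimes H_*W^e$ is $1\otimes\bar x$ modulo decomposables.
So $\hur f(x)=f_*\bar x$ in $QH_*A^e$, where $f_*\colon H_*W^e\to H_*A^e$ is induced by the
$E_4$-map $\Sph[W^e]\to A^e$. Since $f_*$ commutes with $\theta$, the string whose head maps
to $a$ has Hurewicz images $\theta^i\hur(a)$. Now apply Lemma \ref{STRING LEM} to $W'$.

For (iii), the map $\chi\epsilon f\colon MU[W^e]\to C$ factors through a map of
$E_4$-$\HF$-algebras $\HF[W^e]\to C$. It therefore carries the string whose head maps to
$a$ to the elements $\theta^i\chi\epsilon(a)$. It remains to note that $\epsilon$ kills the
heads of $W'$.
\end{proof}

\subsection{The algebra structure on $\BPGm$}\label{MAIN SEC}

\begin{theorem}\label{MAIN THM}
Let $G$ be a cyclic $2$-group of order at least $4$, and let $m\geq1$. There is a standard
system for which the associated form of $\BPGm$ is a
$\Coind_{C_2}^GE_{\rho+\sigma}$-algebra in $\MUG$-modules, with unit the quotient map.
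\end{theorem}

\begin{proof}
Start with any standard system $(x_k,t_i)$. We apply Proposition \ref{CANCEL PROP} twice:
\begin{itemize}
\item to $\MUR$ and the $x_k$ with $k$ even, obtaining a space $W'_1$ and a family $y^1$;
\item to $\res R$ and the single element $t_{m+1}$, obtaining $W'_2$ and $y^2$.
\end{itemize}
Let $W'=W'_1\times W'_2$, and consider the augmented commutative $R$-algebra
\[
A=N\bigl(\MUR[W']\bigr)=R\otimes N\Sph[W'].
\]
By Lemma \ref{FREE LEM} it is the tensor product of $R$ with a sum of cells, and hence
pure. The ring $\res A$ receives commutative maps from $\MUR[W'_1]$ and $(\res R)[W'_2]$.
Let $y$ be the image of $y^1\amalg y^2$ in $\pi_*A^e$. By Proposition \ref{CANCEL PROP}(i)
and (Op1), $\res A/(y)$ is an $E_{\rho+\sigma}$-algebra in $\res A$-modules. By (Op2),
\[
M=A/(G\cdot y)
\]
is then an $\OO$-algebra in $A$-modules, and so in $R$-modules. The rest of the proof
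identifies $M$.

\medskip
\emph{Step 1: the family $y,t_1,\dots,t_m$ is a family of $G$-generators of $A$.}
The ring $\pi_*A^e$ is polynomial, and the augmentation splits its indecomposables as
\[
Q\pi_*A^e=Q\pi_*R^e\oplus(\Lambda\otimes QH_*W'^e).
\]
We must show that our family is a basis of this free $\Lambda$-module. The module
$QH_*A^e$ splits in the same way, and $\hur$ is an isomorphism on the second summands. By
Lemma \ref{INDEC LEM} the kernel of $\hur$ lies in the radical. So it suffices to show
that, in each degree, the family has the right number of elements and its Hurewicz images
generate the image of $\hur$.

We use Proposition \ref{CANCEL PROP}(ii). The elements of type $y'_j$ give a basis of the
second summand. Each $k$ not of the form $2^i-1$ is uniquely $2^j(k_0+1)-1$ with $k_0>0$
even. There is thus exactly one further element in degree $2k$, and its image
$\theta^j\hur(x_{k_0})$ generates $QH_{2k}R^e$ by \eqref{THETA EQ} and Lemma
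\ref{INDEC LEM}(i). For $k=2^i-1$ there is again exactly one further element, with image
$\hur(t_i)$ if $i\leq m$ and $\theta^{i-m-1}\hur(t_{m+1})$ if $i>m$. By \eqref{THETA EQ} and
Lemma \ref{INDEC LEM}(ii) this generates the radical of $QH_{2k}R^e$, as required.

Lemma \ref{QUOT LEM} now shows that $M$ is pure and that
\[
\pi_*M^e=\Zt[\gamma^at_i:0\leq a<q,\ 1\leq i\leq m].
\]
In particular $\pi_*R^e\to\pi_*M^e$ is surjective. Let $I$ be its kernel.

\medskip
\emph{Step 2: $I$ contains polynomial generators $x'_k\in\pi_{2k}MU$ for $k\neq2^i-1$.}
The kernel of $\hur$ on $Q\pi_*MU[W_1'^e]$ is spanned by the $v_i$. The calculation in
Step 1 therefore shows that $y^1$ and the $v_i$ together are polynomial generators of
$\pi_*MU[W_1'^e]$. So $x_k$ is congruent modulo $(y^1)$ to a polynomial in the $v_i$, which
is decomposable for degree reasons. Let $x'_k$ be the difference.

\medskip
\emph{Step 3: $I$ contains lifts $t'_i$ of $\bar t_i$ for $i>m$.}
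Let $\bar I=(G\cdot\bar t_i:i>m)\subset\bar R$. We show that the image of $I$ in $\bar R$ is
$\bar I$. Consider the $G$-equivariant ring map
\[
\pi_*A^e\to\pi_*R^e\to\bar R
\]
given by the augmentation. By Proposition \ref{CANCEL PROP}(iii), applied to the map $\chi$
of Remark \ref{STEEN REM}, and by \eqref{THETA EQ}, it sends each element of $y$ either to
zero or to one of the $\bar t_i$ with $i>m$. Since $I$ is the intersection of $(G\cdot y)$
with $\pi_*R^e$, its image lies in $\bar I$.

Conversely, for $i>m$ Step 1 gives an element $t_i-p_i\in I$ with $p_i$ decomposable. Let
$\mathfrak n$ be the augmentation ideal of $\bar R$. In the degree of $t_i$, the
$\Lambda$-module $\bar I/\mathfrak n\bar I$ is generated by $\bar t_i$, so the image of
$t_i-p_i$ is $\lambda\bar t_i$ for some $\lambda\in\Lambda$. In $Q\bar R$ we get
$\lambda\bar t_i=\bar t_i\neq0$. Thus $\lambda$ is not nilpotent, and so is a unit. It
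follows that the $G$-invariant ideal $I$ surjects onto $\bar I/\mathfrak n\bar I$, and hence
onto $\bar I$.

\medskip
The elements $x'_k$, the $t_i$ with $i\leq m$, and the $t'_i$ with $i>m$ form a standard
system. They are $G$-generators of $R$ by Lemma \ref{INDEC LEM}, so Step 1 shows that $I$ is
generated by the orbits of the $x'_k$ and $t'_i$. Lemma \ref{RECOG LEM} identifies $M$ with
the associated form of $\BPGm$.
\end{proof}

\begin{corollary}
Let $M$ be the form of $\BPGm$ in Theorem \ref{MAIN THM}. Then:
\begin{itemize}
\item[(i)] $M$ is an $A_\infty$-algebra over $\MUG$, its slice filtration is a filtered
$A_\infty$-algebra, and all $M^H$ and $\Phi^HM$ are $A_\infty$-rings;
\item[(ii)] there are unital norm maps $N_K^HM\to M$ of $H$-spectra for all $K\leq H\leq G$;
\item[(iii)] $M$ is an $E_{1+\lambda}$-algebra for any faithful $2$-dimensional representation
$\lambda$ of $G$. In particular $M^e$ is an $E_3$-ring.
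\end{itemize}
\end{corollary}

\begin{proof}
Claims (i) and (ii) follow from Remark \ref{NORMS REM}, since the functors in (i) are lax
monoidal. For (iii), the restriction of $1+\lambda$ to $C_2$ is $\rho+\sigma$, which gives a
map $E_{1+\lambda}\to\OO$.
\end{proof}

\section{Higher real $K$-theories}\label{EO SEC}

In this last section we put the congruence in Definition \ref{FORM DEF} to use. Throughout,
$M$ is the algebra of Theorem \ref{MAIN THM}, $(x_k,t_i)$ is its standard system,
$M_*=\pi_*M^e$, and $h=qm$.

\subsection{The height stratification}

The ring $M_*/2$ is polynomial on the $h$ variables $\gamma^at_i$. Over it we define
additive polynomials $\phi_a$ and elements $c_j$ by
\[
\phi_a(z)=z+\sum_{i=1}^m(\gamma^at_i)z^{2^i},
\qquad
\phi_{q-1}\circ\dots\circ\phi_0(z)=z+\sum_{j=1}^hc_jz^{2^j}.
\]
The next result holds, with the same proof, for every standard system. For the usual
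generators compare \cite{BHSZ21,CH25}.

\begin{proposition}\label{HEIGHT PROP}
In $M_*/2$ the following hold.
\begin{itemize}
\item[(i)] $(v_1,\dots,v_j)=(c_1,\dots,c_j)$ for $j\leq h$, and $v_j\in(v_1,\dots,v_h)$ for
$j>h$.
\item[(ii)] The sequence $v_1,\dots,v_h$ is regular, with finite quotient.
\item[(iii)] The ring $M_*[v_h^{-1}]/(2,v_1,\dots,v_{h-1})$ is finite \'etale over
$\Ft[v_h^{\pm1}]$.
\end{itemize}
\end{proposition}

\begin{proof}
The $x_k$ vanish in $M_*$, and the ideals $(2,v_1,\dots,v_j)$ do not depend on the coordinate.
Hence $JM_*=(2,v_1,v_2,\dots)$. On the other hand $M_*/JM_*=\bar R/(G\cdot\bar t_i:i>m)$, so
\eqref{REL EQ} gives $JM_*=(2,c_1,\dots,c_h)$. Both ideals in (i) are therefore generated by
the elements of $JM_*$ of degree at most $2(2^j-1)$, and (i) follows.

Over a field, a composite of polynomials can equal $z$ only if each has degree one. So the
$c_j$ have the origin as their only common zero. They are $h$ homogeneous elements of a
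polynomial ring in $h$ variables, which gives (ii).

For (iii), it is enough to show that the finite map $(c_1,\dots,c_h)$ between affine spaces
has injective differential wherever $c_h\neq0$. At such a point each $\phi_a$ has degree
exactly $2^m$. Since $\phi_a'(z)=1$, the differential sends a tangent vector
$(\delta\phi_a)$ to
\[
\sum_a\delta\phi_a\circ\phi_{a-1}\circ\dots\circ\phi_0 .
\]
If $\delta\phi_a\neq0$, the $a$-th term has degree $2^j$ with $am<j\leq(a+1)m$. These ranges
are disjoint, so the terms cannot cancel.
\end{proof}

\subsection{Ring maps to Lubin-Tate theory}

Let $k=\overline{\mathbb F}_2$ and $K_*=k[\beta^{\pm1}]$, with $|\beta|=2$. Consider the
$G$-invariant map of graded rings
\begin{equation}\label{POINT EQ}
\kappa\colon M_*\to K_*,\qquad
\gamma^at_m\mapsto\beta^{2^m-1},\qquad \gamma^at_i\mapsto0\quad(i<m).
\end{equation}
As $q$ is a power of $2$, the $q$-fold iterate of $z+z^{2^m}$ is $z+z^{2^h}$. By Proposition
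\ref{HEIGHT PROP}(i), $\kappa$ thus defines a formal group of height $h$ over $k$. Let $E_h$
be its Lubin-Tate spectrum, so that $\pi_*E_h/\mathfrak m=K_*$ for
$\mathfrak m=(2,v_1,\dots,v_{h-1})$. The Morava stabilizer group acts on $E_h$ by
$E_\infty$-maps \cite{GH04}. We write $S_h$ for its subgroup of strict automorphisms, which
acts trivially on $K_*$.

\begin{theorem}\label{LT THM}
There are an injective homomorphism $G\to S_h$ and a map of $A_\infty$-algebras in $G$-spectra
$M\to E_h$ lifting $\kappa$, where $E_h$ is regarded as a cofree $G$-spectrum. In particular
there is a map of $A_\infty$-rings $M^G\to E_h^{hG}$.
\end{theorem}

\begin{proof}
Write $E=E_h$. We first compute the space of $A_\infty$-maps $M^e\to E$, or equivalently of
$A_\infty$-$E$-algebra maps $B\to E$, where $B=L_{K(h)}(E\otimes M^e)$.

Since $E$ is Landweber exact, $E_*M^e=M_*\otimes_{MU_*}MU_*E$ is flat over $M_*$. By Proposition
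\ref{HEIGHT PROP}(ii), the ideal $\mathfrak m$ is generated by a regular sequence on this ring,
and $\pi_*B$ is its $\mathfrak m$-adic completion. The $K_*$-algebra $\pi_*B/\mathfrak m$
classifies a map out of $M_*$ together with a strict isomorphism between the two resulting
formal group laws. By Lazard's theorem it is ind-\'etale over
\[
M_*[v_h^{-1}]/(2,v_1,\dots,v_{h-1})\otimes_{\Ft[v_h^{\pm1}]}K_*,
\]
and hence over $K_*$ by Proposition \ref{HEIGHT PROP}(iii). So $\pi_0B/\mathfrak m$ is the ring
of locally constant $k$-valued functions on a profinite set $Z$. A point of $Z$ is a graded
ring map $M_*\to K_*$ together with a strict isomorphism as above.

Idempotents lift uniquely to the complete ring $\pi_0B$. An algebra map $B\to E$ determines a
point of $Z$, and this point is $p$ exactly when the map inverts all idempotents that are
non-zero at $p$. Let $B_p$ be the localization of $B$ at those idempotents. By its universal
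property \cite[\S7.2.3]{Lur17}, the space of maps inducing $p$ is the space of $E$-algebra maps
$B_p\to E$. The unit $E\to B_p$ is an isomorphism modulo $\mathfrak m$, hence a $K(h)$-local
equivalence, so this space is contractible. We conclude that
\[
\Map_{A_\infty}(M^e,E)\simeq Z,
\]
regarded as a discrete set.

The subset $Z_\kappa\subset Z$ of points lying over $\kappa$ is a torsor for $S_h$. It is
preserved by $G$ because $\kappa$ is $G$-invariant, and the two actions commute. Choosing
$p\in Z_\kappa$ gives a homomorphism $\iota\colon G\to S_h$ with $p\circ g=\iota(g)\circ p$. Since
the mapping space is discrete, $p$ is a homotopy fixed point for the conjugation action, that
is, a coherently equivariant $A_\infty$-map. By adjunction it is a map from $M$ to the cofree
$G$-spectrum on $E$.

Finally, $\gamma^q$ sends $t_m$ to $-t_m$, and $p(t_m)$ is a unit in the torsion-free ring
$\pi_*E$. Thus $\iota(\gamma^q)\neq1$, and $\iota$ is injective.
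\end{proof}

\subsection{Finite presentation}

For the usual generators the finiteness statement below is due to Carrick and Hill \cite{CH25}.
We give a proof for $M$ that uses its product and its norm maps.

\begin{theorem}\label{FP THM}
The connective $A_\infty$-ring $M^G$ is not $K(h)$-acyclic, and $\pi_*(M^G\otimes X)$ is finite
for every finite spectrum $X$ of type greater than $h$. Its $2$-completion is thus an fp-spectrum
of type $h$ in the sense of \cite{MR99}.
\end{theorem}

\begin{proof}
The first claim follows from the ring map $M^G\to E_h$. For the second, by the thick subcategory
theorem \cite{HoS98} we may take $X$ to be the endomorphism ring of a generalized Moore spectrum
of type $h+1$. Put $M'=M\otimes X$. By Proposition \ref{HEIGHT PROP}(ii), $\pi_*M'^e$ is finite.

Consider the $R$-module $D=R/(G\cdot t_1,\dots,G\cdot t_m)$. It is dualizable since $N^R$ is
symmetric monoidal, and $M\otimes_RD\simeq\HZ$ by Lemma \ref{QUOT LEM}. We claim that each
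$\Phi^HD$ is a Koszul complex on finitely many elements of $\pi_*\Phi^HR$ that become nilpotent
in $\pi_*\Phi^HM'$.

For $H=e$ this is clear. For $H\neq e$ we use the equivalence $\Phi^HN_{C_2}^H\simeq\Phi^{C_2}$
\cite[\S2.5]{HHR16}. It shows that $\Phi^HD$ is the Koszul complex on the images of certain
translates $\gamma^at_i$ under the ring maps
\[
\pi^{C_2}_{*\rho}R\to\pi_*\Phi^{C_2}R\to\pi_*\Phi^HR,
\]
the second of which is induced by the norm of $R$. Since $M$ has a unital norm map
$N_{C_2}^HM\to M$ over $R$, the composite to $\pi_*\Phi^HM$ factors through
$\pi^{C_2}_{*\rho}M=M_*$. It also kills $2$ and the $v_i$, because the formal group law of
$\Phi^{C_2}\MUR=MO$ has trivial $2$-series. It thus factors through a finite graded ring by
Proposition \ref{HEIGHT PROP}(ii), and the claim follows.

For the rest of the proof, duals and tensor products of $R$-modules are taken over $R$. Let $F$ be
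the fiber of $R\to D\otimes D^\vee$, and let $L=\colim_n(F^\vee)^{\otimes n}$. Then $D\otimes L=0$.
So $\Phi^H(M'\otimes L)$ is killed by a Koszul complex on elements that act nilpotently on it, and
it must vanish. Hence $M'\otimes L=0$. As $R$ is compact, the composite $F^{\otimes n}\to R\to M'$ is
null for some $n$. As $M'$ is an $R$-algebra, $M'\otimes F^{\otimes n}\to M'$ is null too.

It follows that $M'$ is a retract of a finite extension of the modules
$M'\otimes D\otimes D^\vee\otimes F^{\otimes j}$. The modules $D^\vee\otimes F^{\otimes j}$ are
compact, so $M'$ lies in the thick subcategory generated by the $G$-spectra
$\HZ\otimes X\otimes G/H_+$. The fixed points of each of these are $H\mathbb Z\otimes X$, which has
finite homotopy. The same is therefore true of $(M')^G=M^G\otimes X$.
\end{proof}

\end{document}
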